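# The exact range of currents of a quantum pump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avron, Elgart, Graf and Sadun proved that a pump driving a particle current $I$ into a zero-temperature channel dissipates at least $\pi\hbar I^2$. We determine the whole set of long-time particle and heat currents that a finite device can produce in $n$ channels at arbitrary temperatures and chemical potentials. The device may interact arbitrarily and be driven at any speed, and no scattering theory or steady state is assumed. We also determine the exact set for time-independent devices. As a consequence, Whitney's bound $0.0321\,\pi^2(k_B\Delta T)^2/(2\pi\hbar)$ on the power of a single-channel thermoelectric fails for interacting devices. The sharp constant is $1/12$.

## 1. Previous results and what is new

We set $\hbar=k_B=1$. Reservoir $j$ has chemical potential $\mu_j$ and temperature $T_j$, and is reached through one channel. Let $I_j$ be the particle current into it and $J_j=\dot E_j-\mu_jI_j$ the heat current.

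Avron, Elgart, Graf and Sadun [1] proved that
$$J_j\ge\pi I_j^2\tag{1}$$
for a time-independent source of non-interacting fermions feeding a reservoir at zero temperature. They applied this to adiabatic pumps and called a pump *optimal* if equality holds in every channel. The strongest related bounds known to me all rest on single-particle scattering theory.

* Pendry [2] and Whitney [3] showed that $J_j\ge-\frac\pi{12}T_j^2$.
* Potanina, Flindt, Moskalets and Brandner [4] bounded the entropy production $\Sigma=\sum_jJ_j/T_j$ of periodically driven non-interacting conductors. In linear response they found $\Sigma\ge\frac n{n-1}\pi I_j^2/T$. Far from equilibrium they found
$$\Sigma\ge\sqrt{A_j^2+2\psi I_j^2}-A_j,\tag{2}$$
where $\psi\approx8/9$ and $A_j$ is $T_j/\pi$ plus the current noise. The right side of (2) is at most $\psi\pi I_j^2/T_j$.
* Whitney [5] showed that the maximal power of a time-independent single-channel scatterer is $0.0321\,\frac\pi2(\Delta T)^2$. He also found its maximal efficiency at given power.

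Whether Whitney's bounds hold beyond scattering theory is stated as an open question in [6]. Interactions are known to beat a classical analogue [7], and bosonic carriers raise the power bound by a factor $1.52$ [8].

This paper proves three theorems. Theorem 1 is a sharp extension of (1) to all temperatures, interactions and driving protocols. Theorem 2 shows that no further constraint on the currents exists. Theorem 3 shows that for time-independent devices the only additional constraint is energy conservation.

For non-interacting periodic scatterers, the inequalities of Theorem 1 can be obtained by combining Pendry's entropy maximization with the entropy balance of Floquet scattering [9]. The new points are their proof for interacting Hamiltonian dynamics and the two attainability theorems. All results concern long-time mean currents. The statements of [1] about noise and integer charge are not extended here.

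## 2. Model and results

### The model

Each lead has one-particle space $L^2(\mathbb R)$ and Hamiltonian $h=-i\,d/dx$, so that $(e^{ith}g)(x)=g(x+t)$. Write $1_j$ for the projection onto lead $j$ and $\hat g$ for the unitary Fourier transform. Let
$$f_{\mu,T}(E)=(1+e^{(E-\mu)/T})^{-1},\qquad f_{\mu,0}=1_{E<\mu}.$$
Fix $\mu_j\in\mathbb R$ and $T_j\ge0$, and put $f_j=f_{\mu_j,T_j}$ and $f=\bigoplus_jf_j(h)$.

The device has $d<\infty$ fermionic modes, on which we set $h=0$. Observables form the CAR algebra over $\mathbb C^d\oplus L^2(\mathbb R;\mathbb C^n)$. For trace-class $b$, the second quantization $d\Gamma(b)$ satisfies $\|d\Gamma(b)\|\le\|b\|_1$. The initial state $\omega_0$ is the product of any even state of the device with the gauge-invariant quasi-free state of the leads given by $\omega_0(a^*(g)a(g'))=\langle g',fg\rangle$.

Let $\mathcal G$ be a finite set of vectors, each of which lies in $\mathbb C^d$ or is an $H^1$ function in one lead. A **pump** is a self-adjoint, particle-number-conserving linear combination $V(t)$ of finitely many fixed monomials in $a(g),a^*(g)$, $g\in\mathcal G$. Its coefficients are bounded, piecewise continuous functions of time. It includes the device Hamiltonian, and it need not be small, slow, periodic or quadratic.

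Any lead with absolutely continuous spectrum of multiplicity one embeds in this model through its spectral representation. Thus Theorem 1 also covers, for example, semi-infinite tight-binding chains with arbitrary interactions on finitely many sites.

Let $\tau_t(a(g))=a(e^{ith}g)$ and $W(t)=\tau_t(V(t))$. Let $U_t$ solve $i\dot U_t=W(t)U_t$ with $U_0=1$. The Heisenberg dynamics is $\alpha_t(A)=U_t^*\tau_t(A)U_t$, and the interaction-picture state is $\omega_t(A)=\omega_0(U_t^*AU_t)$.

For a self-adjoint one-particle operator $q$, let $\delta_q$ be the derivation with $\delta_qa^\#(g)=a^\#(iqg)$. Formally $\delta_q=i[d\Gamma(q),\cdot\,]$. The mean current of $q=\varphi(h)1_j$ up to time $L$ is
$$\mathcal J_L(q)=-\frac1L\int_0^L\omega_t(\delta_qW(t))\,dt .$$
Put $I_j(L)=\mathcal J_L(1_j)$ and $J_j(L)=\mathcal J_L((h-\mu_j)1_j)$. These numbers form a bounded vector $z(L)\in\mathbb R^{2n}$.

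A point $z$ is **attainable** by a class of pumps if, for every $\epsilon>0$, some pump in the class has $\limsup_{L\to\infty}|z(L)-z|\le\epsilon$.

### The results

For $z=(I_j,J_j)_{j=1}^n$ define
$$\Theta_j=\Big(T_j^2+\frac{12}\pi\big(J_j-\pi I_j^2\big)\Big)^{1/2},\qquad \mathcal E(z)=\sum_j(J_j+\mu_jI_j).$$
Let $\mathcal R$ be the set of $z$ satisfying
$$\boxed{\ \sum_jI_j=0,\qquad J_j\ge\pi I_j^2-\frac\pi{12}T_j^2\ \text{ for all }j,\qquad\sum_j\Theta_j\ge\sum_jT_j.\ }$$
It is closed and convex, since each $\Theta_j$ is concave. Put $\mathcal R_0=\{z\in\mathcal R:\mathcal E(z)=0\}$.

**Theorem 1.** For any pump, suppose that $z(L_k)\to z$ with $L_k\to\infty$.

(a) Then $z\in\mathcal R$. If $V$ is time-independent, then $z\in\mathcal R_0$.

(b) For every real $\varphi$ with $\hat\varphi\in C_c^\infty$,
$$\limsup_k\Big|2\pi\mathcal J_{L_k}(\varphi(h)1_j)-\int\varphi\,(f_{\mu_j+2\pi I_j,\Theta_j}-f_j)\,dE\Big|^2\le\frac{\pi^2}6\|\varphi\|_2^2\sum_l(\Theta_l-T_l).$$

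Call a pump optimal if $\sum\Theta_j=\sum T_j$. At zero temperature this means equality in (1) in every channel, as in [1]. Part (b) says that an optimal pump emits Fermi–Dirac distributions, with temperatures $\Theta_j$, and that this conclusion is stable.

**Theorem 2.** Every point of $\mathcal R$ is attainable by smooth, time-periodic, non-interacting pumps.

**Theorem 3.** Every point of $\mathcal R_0$ is attainable by time-independent devices with at most two-body interactions.

**Corollary 4.** Let all $T_j>0$. At prescribed particle currents with $\sum I_j=0$, the least attainable entropy production is
$$\Sigma_{\min}=\pi\sum_j I_j^2/T_j .$$
In particular, $\sum J_j\ge\pi\sum I_j^2$ at any common temperature.

*Proof.* The definition of $\Theta_j$ gives
$$\Sigma=\sum_j\frac{\pi I_j^2+\frac\pi{12}(\Theta_j-T_j)^2}{T_j}+\frac\pi6\sum_j(\Theta_j-T_j).$$
On $\mathcal R$ this is minimized by $\Theta_j=T_j$. ∎

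This bound is strictly stronger than (2) whenever $I_j\neq0$. By Cauchy–Schwarz and $\sum I_j=0$, it also implies the linear-response bound of [4] quoted above.

**Corollary 5.** Let $n=2$, $\Delta T=T_1-T_2>0$ and $\Delta\mu=\mu_2-\mu_1\ne0$. The electric power $\mathcal P=\Delta\mu\,I_2$ is attainable by time-independent devices if and only if
$$\mathcal P+\frac{2\pi\mathcal P^2}{(\Delta\mu)^2}\le\mathcal P_*:=\frac\pi{24}(\Delta T)^2 .$$
For $0<\mathcal P<\mathcal P_*$, the supremum of the attainable efficiencies $\mathcal P/(-J_1)$ over all biases is
$$\frac{2\eta_C(1+r)}{4-\eta_C(1-r)},\qquad\eta_C=\frac{\Delta T}{T_1},\quad r=\sqrt{1-\mathcal P/\mathcal P_*}.$$

The supremum $\mathcal P_*$ of the power is about $2.6$ times Whitney's bound.

*Proof.* On $\mathcal R_0$,
$$\mathcal P=-J_1-J_2=-2\pi I_2^2+\tfrac\pi{12}(T_1^2+T_2^2-\Theta_1^2-\Theta_2^2).$$
The constraint on the $\Theta_j$ allows exactly the values $\Theta_1^2+\Theta_2^2\ge\frac12(T_1+T_2)^2$. This proves the first claim.

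For the second, put $t_j=(T_j^2+12J_j/\pi)^{1/2}\ge\Theta_j$ and write $t_1=T_1-y$. Since $\mathcal P>0$, we have $t_1<T_1+T_2$, so $t_2\ge T_2+y>0$. Hence $\mathcal P\le\frac\pi6y(\Delta T-y)$, which forces $y\ge y_0:=\Delta T(1-r)/2$. Therefore $-J_1\ge\frac\pi{12}y_0(2T_1-y_0)$, which is the stated bound. It is approached as $\Delta\mu\to\infty$ by taking $\Theta_1=T_1-y$ and $\Theta_2=T_2+y$ with $y\downarrow y_0$. ∎

## 3. Preliminaries

### Maximal entropy

Let $s(y)=-y\log y-(1-y)\log(1-y)$. We use the standard integrals $\int s(f_{\mu,T})\,dE=\frac{\pi^2}3T$ and
$$\int(f_{\mu',T'}-f_{\mu,T})=\mu'-\mu,\qquad\int(E-\mu)(f_{\mu',T'}-f_{\mu,T})=\frac{(\mu'-\mu)^2}2+\frac{\pi^2}6(T'^2-T^2).\tag{3}$$
The next lemma combines the bathtub argument of [1] with the entropy maximization of [2].

**Lemma 6.** Let $N:\mathbb R\to[0,1]$ equal $f_{\mu,T}$ outside a bounded set. Put
$$I=\frac1{2\pi}\int(N-f_{\mu,T}),\qquad J=\frac1{2\pi}\int(E-\mu)(N-f_{\mu,T}).$$
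Then $\Theta^2:=T^2+\frac{12}\pi(J-\pi I^2)\ge0$, and
$$2\|N-f_{\mu+2\pi I,\Theta}\|_2^2\le\frac{\pi^2}3\Theta-\int s(N).$$

*Proof.* Let $\mu'=\mu+2\pi I$. By (3), $\int(E-\mu')(N-f_{\mu',0})=\frac{\pi^2}6\Theta^2$. The integrand is nonnegative. So $\Theta^2\ge0$, and $N=f_{\mu',0}$ almost everywhere if $\Theta=0$.

If $\Theta>0$, put $f'=f_{\mu',\Theta}$. Pinsker's inequality for two-point distributions reads
$$2(N-f')^2\le s(f')-s(N)+(N-f')(E-\mu')/\Theta .$$
By (3), the last term integrates to zero. ∎

### Rate of change of entropy

The next estimate is a form of the known bound on the entangling rate of a product Hamiltonian [10].

**Lemma 7.** Let $\mathcal A$ be a full matrix algebra contained unitally in a C\*-algebra. Let $\omega$ be a state with density matrix $\rho$ on $\mathcal A$. If $X\in\mathcal A$, $Y$ commutes with $\mathcal A$, and $\eta>0$, then
$$|\omega([XY,\log(\rho+\eta)])|\le2\|X\|\|Y\|.$$

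*Proof.* The GNS space is a tensor product, with $\mathcal A$ acting on the first factor and $Y$ on the second. Let $p_k>0$ be the Schmidt weights of the cyclic vector. In the Schmidt bases the expectation equals
$$\sum_{k,l}\sqrt{p_kp_l}\,\log\frac{p_l+\eta}{p_k+\eta}\,X_{kl}Y_{kl}.$$
The coefficient of $X_{kl}Y_{kl}$ has modulus at most $\sqrt{p_kp_l}\,|\log(p_l/p_k)|\le|p_k-p_l|\le p_k+p_l$. By Cauchy–Schwarz, every row sum and column sum of $|X_{kl}Y_{kl}|$ is at most $\|X\|\|Y\|$. ∎

### Wave packets

Suppose $\sum_{k\in\mathbb Z}|\chi(x+k)|^2=1$ almost everywhere. For $\ell>0$ put $E_m=2\pi m/\ell$, and let $e_{j,m}$ be the function $\ell^{-1/2}\chi(x/\ell)e^{iE_mx}$ in lead $j$. These functions are orthonormal, and
$$\langle e_{j,m},F(h)e_{j,m}\rangle=\int F(E_m+u/\ell)\,|\hat\chi(u)|^2du .\tag{4}$$
Take $F=f_j$ or $F=s\circ f_j$. As $\ell\to\infty$, the difference between (4) and $F(E_m)$ tends to zero, uniformly for $E_m$ outside any neighbourhood of $\mu_j$. Hence, for fixed $\Lambda$,
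$$\frac1\ell\sum_{|E_m|\le\Lambda}\big|\langle e_{j,m},F(h)e_{j,m}\rangle-F(E_m)\big|\longrightarrow0 .\tag{5}$$

## 4. Proof of Theorem 1

The idea is that in time $L$ the pump can address only about $L/2\pi$ modes per unit energy in each lead, and these modes form an almost closed system.

**Conservation laws.** Since $V$ conserves particle number, $L\sum_jI_j(L)$ is minus the change of the particle number of the device. So $\sum I_j=0$. For differentiable $V$,
$$\frac d{dt}\omega_t(W(t))=\omega_t(\delta_hW(t))+\omega_t(\tau_t\dot V(t)).\tag{6}$$
As $W$ is bounded, averaging (6) gives $\mathcal E(z)=0$ when $\dot V=0$.

**Step 1: a finite set of modes.** Let $\varphi$ range over three functions: $1$, $E$, and the test function in (b). Below, $C$ and the constants in $O(\epsilon)$ depend only on the pump and these functions.

Fix $\epsilon\in(0,1)$ and make the following choices in order.

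1. Choose $\Lambda\ge1$ with $\int_{|E|>\Lambda}(1+E^2)|\hat g|^2\le\epsilon^2$ for all lead vectors $g\in\mathcal G$.
2. For each such $g$, choose $g'\in C_c^\infty$ in the same lead with $\|g-g'\|_{H^1}\le\epsilon/\Lambda$.
3. Choose $r$ such that all $\varphi(h)g'$ are supported in $[-r,r]$.

For $0\le t\le L$, the functions $e^{ith}\varphi(h)g'$ are supported in $[-L-r,r]$, an interval of length $\ell=L+2r$. Use the packets with $\chi=1_{[0,1]}$, translated to this interval. They form its Fourier basis, and (5) still holds. For $q=\varphi(h)1_j$ put
$$\mathfrak w=\mathbb C^d\oplus\operatorname{span}\{e_{l,m}:1\le l\le n,\ |E_m|\le\Lambda\},\qquad\tilde q=\sum_{|E_m|\le\Lambda}\varphi(E_m)|e_{j,m}\rangle\langle e_{j,m}|.$$
For $g'$ in lead $j$, Parseval's identity gives
$$\|(q-\tilde q)e^{ith}g'\|^2=\frac{2\pi}\ell\sum_{|E_m|>\Lambda}|\varphi(E_m)\widehat{g'}(E_m)|^2 .$$
This Riemann sum is at most $C\epsilon^2$ for large $L$. Also $\|\tilde q\|\le C\Lambda$. Thus, for large $L$,
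$$\|(q-\tilde q)e^{ith}g\|\le C\epsilon\qquad(g\in\mathcal G,\ 0\le t\le L).\tag{7}$$
The case $\varphi=1$ shows that $e^{ith}g$ is within $C\epsilon$ of $\mathfrak w$.

**Step 2: currents.** By (7) and the Leibniz rule, $\|\delta_qW(t)-\delta_{\tilde q}W(t)\|\le C\epsilon$. Moreover $\frac d{dt}\omega_t(d\Gamma(\tilde q))=-\omega_t(\delta_{\tilde q}W(t))$. With $N_{j,m}(t)=\omega_t(a^*(e_{j,m})a(e_{j,m}))\in[0,1]$, we obtain
$$\mathcal J_L(q)=\frac1L\sum_{|E_m|\le\Lambda}\varphi(E_m)\big(N_{j,m}(L)-N_{j,m}(0)\big)+O(\epsilon).$$
Define $N_j(E)=N_{j,m}(L)$ on $[E_m,E_{m+1})$ for $|E_m|\le\Lambda$, and $N_j=f_j$ elsewhere. By (5), as $L\to\infty$,
$$2\pi\mathcal J_L(q)=\int\varphi\,(N_j-f_j)+O(\epsilon)+o(1).\tag{8}$$

**Step 3: entropy.** Let $\mathcal A$ be the CAR algebra of $\mathfrak w$, and let $\rho_t$ be the density matrix of $\omega_t$ on it. In each monomial of $W(t)$, split every vector into its components in $\mathfrak w$ and $\mathfrak w^\perp$. By (7), this writes $W(t)$ as an element of $\mathcal A$ plus at most $C$ products $XY$. Here $X\in\mathcal A$, $Y$ is a monomial over $\mathfrak w^\perp$, and $\|X\|\|Y\|\le C\epsilon$.

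If $Y$ is odd, replace $(X,Y)$ by $(XZ,ZY)$, where $Z$ is the parity operator of $\mathcal A$. In all cases $Y$ then commutes with $\mathcal A$. Now
$$\frac d{dt}\operatorname{tr}\big[(\rho_t+\eta)\log(\rho_t+\eta)\big]=\omega_t\big(i[W(t),\log(\rho_t+\eta)]\big).$$
The part of $W(t)$ in $\mathcal A$ contributes zero, and Lemma 7 bounds the rest by $C\epsilon$. Integrating and letting $\eta\to0$ gives, for the von Neumann entropy,
$$S(\rho_L)\ge S(\rho_0)-C\epsilon L .$$

The entropy $S(\rho_L)$ is at most the Shannon entropy of the joint distribution of the occupation numbers. Hence
$$S(\rho_L)\le d\log2+\sum_{j,m} s(N_{j,m}(L)).$$
Let $Q$ be the projection onto the lead part of $\mathfrak w$. The initial state is a product state and is quasi-free on the leads, so
$$S(\rho_0)\ge\operatorname{tr}s(QfQ)\ge\operatorname{tr}Qs(f)Q .$$
The second inequality is Jensen's inequality, applied in an eigenbasis of $QfQ$. Using (5) again, we conclude that
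$$\sum_j\int s(N_j)\ge\frac{\pi^2}3\sum_jT_j-C\epsilon-o(1).\tag{9}$$

**Step 4: conclusion.** Take $L=L_k$, and let $\epsilon=\epsilon_k\to0$ so slowly that all errors in (8) and (9) tend to zero. Apply Lemma 6 to each $N_j$. By (8), its parameters $I_j^{(k)},J_j^{(k)}$ converge to $I_j,J_j$. Hence $\Theta_j^2\ge0$ and $\Theta_j^{(k)}\to\Theta_j$. Summing the lemma over $j$ and using (9) gives
$$\limsup_k\ 2\sum_j\big\|N_j-f_{\mu_j+2\pi I_j^{(k)},\Theta_j^{(k)}}\big\|_2^2\le\frac{\pi^2}3\sum_j(\Theta_j-T_j).$$
The left side is nonnegative, which proves (a). Part (b) follows from (8) and Cauchy–Schwarz. ∎

## 5. Proof of Theorem 2

Take $d=0$ and $V(t)=d\Gamma(v(t))$. Let $u(t,t')$ be the propagator of $h+v(t)$. The current of $q$ at time $t$ is
$$\operatorname{tr}\big(i[v(t),q]\,u(t,0)fu(t,0)^*\big).$$
From now on $q$ is $1_j$, $h1_j$, or a real linear combination of these.

### Pulses

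Fix $R>0$ and let $P$ be multiplication by $1_{[0,R]}$. Fix $0\le\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$. A **pulse** is
$$v(t)=\kappa^{-1}\zeta(t/\kappa)K,\qquad 0<\kappa\le1,$$
where $K$ is self-adjoint, of finite rank, with range in $C_c^\infty((0,R);\mathbb C^n)$. Let $D_q(K,\kappa)$ be the time integral of its current, starting from $f$. In a **train**, time is divided into slots of length $R+1$, each beginning with a pulse.

**Lemma 8.**

(a) Each pulse in a train transfers exactly $D_q(K,\kappa)$.

(b) For a train, $Pu(t,t')P=0$ whenever $t-t'\ge t_*:=2(R+1)$.

(c) The function $\beta\mapsto D_q(\beta K,\kappa)$ is entire. As $\kappa\to0$ it converges locally uniformly to
$$D_q(\beta K,0):=\operatorname{tr}\big((e^{i\beta K}qe^{-i\beta K}-q)f\big).$$

*Proof.* The backward propagator $u(t,t')^*$ preserves the property of being supported in $(-\infty,R]$. It acts as a free left translation between pulses, and it always does so on functions supported in $(-\infty,0]$. Each slot ends with a pulse-free time of length at least $R$. This proves (b).

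It also shows that, at the start of each pulse, the one-particle density matrix compressed to $(-\infty,R]$ equals the compression of $f$. Since $[K,q]=P[K,q]P$, the current during the pulse depends only on this compression. This proves (a).

For (c), pass to the interaction picture and put $t=\kappa t'$. The generator $\beta\zeta(t')e^{i\kappa t'h}Ke^{-i\kappa t'h}$ converges in norm to $\beta\zeta(t')K$. The conjugated commutator $[K,q]$ converges in trace norm. The Dyson series therefore gives analyticity and locally uniform convergence. The limit is $\int_0^1\operatorname{tr}(e^{ix\beta K}i[\beta K,q]e^{-ix\beta K}f)\,dx$, which is the stated expression. ∎

Fix $\delta>0$. Take $\chi\in C_c^\infty(0,1+\delta)$ with $\sum_k|\chi(x+k)|^2=1$, and set $R=(1+\delta)\ell$. For $k=(l,m)$ and $q=\varphi(h)1_j$, put $q_k=\delta_{lj}\varphi(E_m)$. For $\varphi=1$ and $\varphi=E$ we have $\|(q-q_k)e_k\|\le\|\chi'\|/\ell$.

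Let $\sigma$ be a permutation of a finite set $A$ of indices. Choose $K$ on the span of the corresponding packets such that $\Pi=e^{-iK}$ sends $e_k$ to $e_{\sigma k}$. Then
$$\Big|D_q(K,0)-\sum_{k\in A}(q_{\sigma k}-q_k)\langle e_k,fe_k\rangle\Big|\le\frac{4\|\chi'\|\,|A|}\ell .\tag{10}$$
Indeed, with $\tilde q=\sum_{k\in A}q_k|e_k\rangle\langle e_k|$, the left side is at most $\|[q-\tilde q,\Pi-1]\|_1\le4\sum_{k\in A}\|(q-q_k)e_k\|$.

### Choice of the permutation

Let $z\in\mathcal R$. Choose $0\le T_j'\le\Theta_j$ with $\sum T_j'=\sum T_j$, and put
$$\mu_j'=\mu_j+2\pi I_j,\qquad f_j'=f_{\mu_j',T_j'},\qquad\Delta_j=\tfrac\pi{12}(\Theta_j^2-T_j'^2)\ge0 .$$
By (3),
$$I_j=\frac1{2\pi}\int(f_j'-f_j),\qquad J_j=\frac1{2\pi}\int(E-\mu_j)(f_j'-f_j)+\Delta_j .\tag{11}$$

The family $(f_j')$ is a rearrangement of the family $(f_j)$, in the following sense. For $0<y<1$, the set $\{f_j>y\}$ is a half-line ending at $\mu_j+T_j\log\frac{1-y}y$. The sum of these endpoints over $j$ is the same for the primed family.

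Let $\Lambda$ be large and $A=\{(j,m):|E_m|\le\Lambda\}$. For $k=(j,m)$ put $F_k=f_j(E_m)$ and $F_k'=f_j'(E_m)$. If all the endpoints lie in $[-\Lambda,\Lambda]$, then the counts $\#\{k:F_k>y\}$ and $\#\{k:F_k'>y\}$ differ by at most $2n$. The remaining $y$ have measure at most $2e^{-c\Lambda}$, for some $c>0$. Matching the two lists in decreasing order gives a permutation $\sigma$ of $A$ with
$$\sum_k|F_k-F'_{\sigma k}|=\int_0^1\big|\#\{F_k>y\}-\#\{F_k'>y\}\big|\,dy\le2n+C\ell\Lambda e^{-c\Lambda}.$$
Together with (5), this gives
$$\limsup_{\ell\to\infty}\Big|\frac1\ell\sum_{k\in A}(q_{\sigma k}-q_k)\langle e_k,fe_k\rangle-\frac1{2\pi}\int\varphi\,(f_j'-f_j)\Big|\le C\Lambda^2e^{-c\Lambda}.$$

For each $j$ with $\Delta_j>0$, extend $\sigma$ by the transposition of $(j,m_j)$ and $(j,-m_j)$, where $m_j=\lfloor\Delta_j\ell^2/4\pi\rfloor$. For large $\ell$ these indices lie outside $A$. By (4), the transposition adds $\Delta_j\ell+o(\ell)$ to the sum in (10) for $q=h1_j$. It adds nothing for the particle numbers or the other energies.

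The error in (10) stays bounded as $\ell\to\infty$. By Lemma 8(a), the periodic train of this pulse has currents $D_q(K,\kappa)/(R+1)$. Choose $\Lambda$ large and $\delta$ small, then $\ell$ large, then $\kappa$ small. By (11), the currents are as close to $z$ as we wish. ∎

## 6. Proof of Theorem 3

We replace the drive by a finite quantum rotor. Using a quantum clock in place of a drive is a standard idea [11]. The difficulty is that a fixed finite clock must run for infinite time despite back-action.

To handle this we take the rotor's phase space to be a torus. We arrange that the leads exert a positive mean torque except where the rotor runs the desired protocol. A weak current-driven motor, similar to those of [12], supplies the torque where the rotor is at rest.

If all $(\mu_j,T_j)$ equal $(\mu,T)$, then on $\mathcal R$
$$\mathcal E=\sum_j\Big[\pi I_j^2+\tfrac\pi{12}(\Theta_j-T)^2\Big]+\tfrac\pi6T\sum_j(\Theta_j-T).$$
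So $\mathcal R_0=\{0\}$, and $V=0$ suffices.

Otherwise, after relabelling, $f_1>f_2$ on an open interval not containing $\mu_1$ or $\mu_2$. Also $\mathcal R$ contains a point with $\mathcal E<0$: take every $\mu_j+2\pi I_j$ equal to the mean $\bar\mu$ and every $\Theta_j$ equal to the mean $\bar T$, so that
$$\mathcal E=\sum_j\Big[\tfrac1{4\pi}(\bar\mu^2-\mu_j^2)+\tfrac\pi{12}(\bar T^2-T_j^2)\Big]<0 .$$
Fix $z\in\mathcal R_0$ and $\epsilon>0$.

### 6.1 A path of periodic pumps

Call $w=-D_h$ the **work** extracted by a pulse. We need three ingredients.

**The motor.** Choose a normalized $g\in C_c^\infty(0,\infty)$ with $\hat g$ so concentrated in the above interval that
$$G(\Omega):=2\pi\int|\hat g(E)|^2|\hat g(E-\Omega)|^2\big(f_1(E)-f_2(E-\Omega)\big)dE$$
is positive at $\Omega=0$. By continuity, $G>0$ on some interval $[-\Omega_0,\Omega_0]$. Let $g_1,g_2$ be the copies of $g$ in leads $1,2$, and put
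$$v_{\rm m}(\theta)=e^{i\theta}|g_2\rangle\langle g_1|+e^{-i\theta}|g_1\rangle\langle g_2| .$$
We take $\ell$ so large that $\operatorname{supp}g\subset(0,R)$.

**The main pulse.** By convexity, $\mathcal R$ contains points arbitrarily near $z$ with $\mathcal E<0$. By Section 5, for every large $\ell$ there is a pulse $(K_*,\kappa_*)$ with positive work whose periodic train has currents within $\epsilon$ of $z$.

**The starter pulse.** Choose $E'>E''$ in the above interval with $f_1(E')>f_2(E'')$. Let $e'$ in lead 1 and $e''$ in lead 2 be packets with $E_m$ nearest to $E'$ and $E''$ respectively. Put $K_0=|e'\rangle\langle e''|+|e''\rangle\langle e'|$.

Write $\langle\cdot\rangle'$ and $\langle\cdot\rangle''$ for expectations in $e'$ and $e''$. Let $c',c''$ be the corresponding covariances $\langle hf\rangle-\langle h\rangle\langle f\rangle$, which are $O(1/\ell)$. Inserting $e^{-i\beta K_0}=1+(\cos\beta-1)K_0^2-i\sin\beta\,K_0$ into Lemma 8(c) gives
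$$w(\beta K_0,0)=\sin^2\!\beta\,\big(\langle h\rangle'-\langle h\rangle''\big)\big(\langle f\rangle'-\langle f\rangle''\big)+2(1-\cos\beta)(c'+c'').$$
For large $\ell$ this is at least a positive constant times $\beta^2$ on $[0,1]$. Fix such an $\ell$.

The function $w(\beta K_0,\kappa)$ vanishes at $\beta=0$. It is even in $\beta$, as one sees by changing the sign of lead 2. By Lemma 8(c), $w(\beta K_0,\kappa)/\beta^2$ therefore converges uniformly on $[0,1]$ as $\kappa\to0$. Fix $\kappa_0$ such that $w(\beta K_0,\kappa_0)>0$ for $0<\beta\le1$.

**The cycle.** One cycle consists of $N_0$ starter pulses, $N$ main pulses and one heater pulse, chosen in this order.

* Choose $N_0$ with $N_0\,w(K_0,\kappa_0)>\max_{0\le\beta\le1}|w(\beta K_*,\kappa_*)|$.
* Choose $N$ so large that, with the heater off, the currents are within $2\epsilon$ of $z$, and so that $\Omega_*:=\pi/[(N_0+N+1)(R+1)]\le\Omega_0$.
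* Let the heater transpose $e_{1,m}$ and $e_{1,-m}$. By (4), (10) and Lemma 8(c), we can take $m$ so large, and the pulse so short, that the total work of the cycle is negative.

Multiply the pulses by amplitudes in $[0,1]$ that depend smoothly on $\xi\in[0,2]$ and all vanish at $\xi=0$. On $[0,\frac12]$, raise the starters together to $1$, with positive amplitude for $\xi>0$. On $[\frac12,1]$, raise the main pulses to $1$ one at a time. On $[1,2]$, raise the heater to $1$.

By Lemma 8(a), the work per cycle is positive for $0<\xi\le1$ and negative at $\xi=2$. On $[1,2]$ the only current that changes is $J_1$.

Write the resulting train as $v_\xi(\Omega_*t)$. Then $v_\xi(\theta)$ is smooth and $\pi$-periodic in $\theta$, and $v_0=0$. Finally put
$$v(\theta)=v_\xi(\theta)+\lambda v_{\rm m}(\theta).$$
We run this protocol at angular speed $\Omega$, with $(\xi,\Omega)$ in the connected compact set
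$$Y=\big([0,2]\times\{\Omega_*\}\big)\cup\big(\{0\}\times[-\Omega_*,\Omega_*]\big).$$

### 6.2 Steady states and torque

Let $u_\theta(t,t')$ be the propagator of $h+v(\theta+\Omega t)$.

**Lemma 9.** For $|\lambda|\le1/(2t_*)$, the limit
$$\Psi(\theta)=\lim_{t\to\infty}Pu_\theta(0,-t)e^{ith}$$
exists in norm, uniformly in $\theta$, $\lambda$ and $(\xi,\Omega)\in Y$. It is a power series in $\lambda$. The $k$-th coefficient is norm-continuous in $(\theta,\xi,\Omega)$ and has norm at most $t_*^k$.

*Proof.* Expand in a Dyson series in $\lambda$ around the propagator $u^0$ at $\lambda=0$, to which Lemma 8(b) applies. Since $v_{\rm m}=Pv_{\rm m}P$, only times $0\ge t_1\ge\dots\ge t_k$ with consecutive gaps at most $t_*$ contribute. So the $k$-th term has norm at most $(|\lambda|t_*)^k$.

The last factor in that term is $Pu^0(t_k,-t)e^{ith}$. Its derivative in $t$ contains the factor $Pu^0(t_k,-t)P$, so it is constant once $t_k+t\ge t_*$. Hence the $k$-th term is independent of $t$ for $t\ge(k+1)t_*$. At finite $t$ each term is norm-continuous in the parameters. ∎

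Define the local steady state and the **torque** by
$$\gamma(\theta)=\Psi(\theta)f\Psi(\theta)^*,\qquad\mathcal T(\theta)=-\operatorname{tr}\big(\partial_\theta v(\theta)\,\gamma(\theta)\big).$$
At $\Omega=\Omega_*$, let $\bar{\mathcal T}(\xi,\lambda)$ be the $\theta$-average of $\mathcal T$. Let $\bar z(\xi,\lambda)$ be the vector of $\theta$-averages of the currents $\operatorname{tr}(i[v,q]\gamma)$. By Lemma 9, these are the long-time currents of the periodic pump $d\Gamma(v(\Omega_*t))$. So (6) gives
$$\mathcal E(\bar z)=-\Omega_*\bar{\mathcal T}.\tag{12}$$

**Lemma 10.** There are $\lambda>0$ and $\xi_*\in(1,2)$ such that:

(i) at $\xi=0$, $\mathcal T(\theta)>0$ for all $\theta$ and all $|\Omega|\le\Omega_*$;

(ii) $\bar{\mathcal T}(\xi,\lambda)>0$ for $0\le\xi<\xi_*$, and $\bar{\mathcal T}(\xi_*,\lambda)=0$;

(iii) $z_*:=\bar z(\xi_*,\lambda)$ satisfies $|z_*-z|\le C\epsilon$, where $C$ depends only on $n$ and the $\mu_j$.

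*Proof.* At $\xi=0$, the Dyson series gives
$$\gamma=PfP-i\lambda\int_{-\infty}^0P\big[e^{ith}v_{\rm m}(\theta+\Omega t)e^{-ith},f\big]P\,dt+O(\lambda^2).$$
The integrand vanishes for $t<-R$. Since $\mathcal T=2\lambda\operatorname{Im}(e^{i\theta}\langle g_1,\gamma g_2\rangle)$, we get
$$\mathcal T=2\lambda^2\operatorname{Re}\int_{-\infty}^0\!dt\iint e^{it(E-E'-\Omega)}|\hat g(E)|^2|\hat g(E')|^2\big(f_1(E)-f_2(E')\big)\,dE\,dE'+O(\lambda^3).$$
By Fourier inversion this is $\lambda^2G(\Omega)+O(\lambda^3)$, uniformly in $\theta$ and $\Omega$. So (i) holds for small $\lambda>0$.

The shift $\theta\mapsto\theta+\pi$ fixes $v_\xi$ and reverses the sign of $v_{\rm m}$. Thus $\bar{\mathcal T}$ is even in $\lambda$, and uniformly in $\xi$,
$$\bar{\mathcal T}(\xi,\lambda)=\bar{\mathcal T}(\xi,0)+\lambda^2c(\xi)+O(\lambda^4).$$
Here $c$ is continuous and $c(0)=G(\Omega_*)>0$. By (12), $\bar{\mathcal T}(\xi,0)$ is zero at $\xi=0$, positive on $(0,1]$, and negative at $\xi=2$.

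For small $\lambda>0$ it follows that $\bar{\mathcal T}(\cdot,\lambda)$ is positive on $[0,1]$: use $c>0$ near $\xi=0$, and the first term elsewhere. It is negative at $\xi=2$. Its first zero $\xi_*$ gives (ii).

Finally, $z_*=\bar z(\xi_*,0)+O(\lambda)$ and $\mathcal E(z_*)=0$. The vectors $\bar z(\xi_*,0)$ and $\bar z(1,0)$ differ only in $J_1$. That difference equals $\mathcal E(\bar z(\xi_*,0))-\mathcal E(\bar z(1,0))$. Since $|\bar z(1,0)-z|\le2\epsilon$ and $\mathcal E(z)=0$, its modulus is at most $C\epsilon+O(\lambda)$. This gives (iii) for small $\lambda$. ∎

### 6.3 The time-independent device

Fix this $\lambda$. Choose a smooth loop $y\mapsto(\xi(y),\Omega(y))\in Y$, with $y\in\mathbb R/\mathbb Z$, such that
$$0\le\xi\le\xi_*,\qquad \xi=\xi_*\text{ on some open arc},\qquad\int\Omega\,dy=0 .$$
This is possible because $\Omega$ may be negative where $\xi=0$. Let $\Phi$ be a periodic function with $\Phi'=\Omega$. Now $v$, $\Psi$, $\gamma$ and $\mathcal T$ are functions of $(\theta,y)$ on a torus $\mathbb T^2$, and $v$ is smooth.

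The device is one fermion on $M$ sites $p\in\mathbb Z/M$, in any initial state. We identify $a_p^*a_{p'}$ with $|p\rangle\langle p'|$. These operators commute with the CAR algebra $\mathfrak B$ of the leads. For $B=\sum_kB_k(y)e^{ik\theta}\in C^\infty(\mathbb T^2,\mathfrak B)$, put
$$\operatorname{Op}B=\sum_{k\in\mathbb Z}\sum_p|p+k\rangle\langle p|\otimes B_k(p/M).$$
The $k$-th term has norm at most $\sup_y\|B_k(y)\|$. Taylor's formula and the rapid decay of the $B_k$ give, up to errors $O(1/M)$ in norm,
$$\operatorname{Op}A\operatorname{Op}B\simeq\operatorname{Op}(AB),\qquad(\operatorname{Op}B)^*\simeq\operatorname{Op}(B^*),\qquad i[M\operatorname{Op}F,\operatorname{Op}B]\simeq\operatorname{Op}(F'\partial_\theta B),\tag{13}$$
where $F=F(y)$ is scalar. Applying the first two relations to $B$ and to the smooth function $(r^2-B^*B)^{1/2}$, for $r>\|B\|_\infty$, shows that
$$\limsup_{M\to\infty}\|\operatorname{Op}B\|\le\|B\|_\infty.\tag{14}$$

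With $\operatorname{Re}X=(X+X^*)/2$, our device is
$$V_M=M\operatorname{Op}\Phi+\operatorname{Re}\operatorname{Op}\,d\Gamma(v).$$
It is time-independent and has only one-body and two-body terms. It conserves the particle number of the device. Let $z_M(L)$ denote its currents. By Lemma 10(iii), it remains to prove that
$$\lim_{M\to\infty}\ \limsup_{L\to\infty}|z_M(L)-z_*|=0.\tag{15}$$

We first show that incoming particles are almost uncorrelated with the rotor, uniformly in time.

**Lemma 11.** Let $\psi,\psi'\in L^2(\mathbb R;\mathbb C^n)$ be supported in $x<0$, and let $X$ be an operator of the rotor. For all $M$ and all $t\ge0$,
$$\big|\omega_0\big(\alpha_t(a^*(\psi)a(\psi')X)\big)-\langle\psi',f\psi\rangle\,\omega_0(\alpha_t(X))\big|\le2\|X\|\,\|\psi'\|\,\|1_{x>0}f\psi\|.$$

*Proof.* The operators $U_t$ and $X_t=\alpha_t(X)$ are even. They involve only the rotor and the modes supported in $[-t,\infty)$. The vectors $\psi_t=e^{ith}\psi$ and $\psi_t'=e^{ith}\psi'$ are supported in $x<-t$. So the evolved observable is $a^*(\psi_t)a(\psi_t')X_t$.

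Wick's theorem gives $\omega_0(a^*(\phi)Z)=\omega_0(\{a^*(f\phi),Z\})$ for odd monomials $Z$, and hence for all odd $Z$. Taking $Z=a(\psi_t')X_t$, we find
$$\omega_0\big(a^*(\psi_t)a(\psi_t')X_t\big)=\langle\psi',f\psi\rangle\,\omega_0(X_t)-\omega_0\big(a(\psi_t')[a^*(f\psi_t),X_t]\big).$$
Only the part of $f\psi_t$ in $x>-t$ contributes to the commutator. That part has norm $\|1_{x>0}f\psi\|$. ∎

### 6.4 Proof of (15)

Take any sequence of pairs $(M,L)$ with $M\to\infty$ and $L\ge M^2$. It suffices to show that $z_M(L)\to z_*$ along a subsequence. By (14) and separability, we can pass to a subsequence along which
$$\varrho(B)=\lim\frac1L\int_0^L\omega_0(\alpha_t(\operatorname{Op}B))\,dt$$
exists for all smooth $B$. This functional is unital and contractive, so it extends to a state on $C(\mathbb T^2,\mathfrak B)$. On scalar functions it is a probability measure $\nu$.

**Step 1: stationarity.** The time average over $[0,L]$ of the expectation of $\delta_hA+i[V_M,A]$ has modulus at most $2\|A\|/L$. We apply this to three choices of $A$, using (13).

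First take $A=\operatorname{Op}F$ with scalar $F(\theta,y)$. This gives $\int\Omega\,\partial_\theta F\,d\nu=0$. So $\nu$ is invariant under the flow $(\theta,y)\mapsto(\theta+\Omega(y)t,y)$.

Next take $A=M\operatorname{Op}F$ with real $F(y)$. Since $M/L\to0$, this gives
$$\varrho\big(F'\,d\Gamma(\partial_\theta v)\big)=0.\tag{16}$$

Finally take $A=\operatorname{Op}d\Gamma(b)$, where $b$ is a finite sum of operators $|\phi\rangle\langle\phi'|$ with $\phi,\phi'\in C^\infty(\mathbb T^2,H^1)$. This gives
$$\varrho(d\Gamma(\mathcal Lb))=0,\qquad\mathcal Lb=\Omega\,\partial_\theta b+i[h+v,b].$$
Define
$$b_t(\theta,y)=u_\theta(t,0)^*\,b(\theta+\Omega t,y)\,u_\theta(t,0).$$
Since $v$ is a smooth family of bounded operators on $H^1$, the Dyson series shows that $b_t$ belongs to the same class as $b$. The maps $b\mapsto b_t$ form a group, and $\partial_tb_t=\mathcal Lb_t$ in trace norm, uniformly on $\mathbb T^2$. Hence
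$$\varrho(d\Gamma(b_t))=\varrho(d\Gamma(b))\quad\text{for all }t.\tag{17}$$

**Step 2: the leads are in the steady state.** We claim that if in addition $b=PbP$, then
$$\varrho(d\Gamma(b))=\int\operatorname{tr}(b\gamma)\,d\nu.\tag{18}$$
Put $\tilde b=\Psi^*b\Psi$, which is continuous on $\mathbb T^2$ in trace norm. By Lemma 9, as $t\to\infty$,
$$b_t(\theta,y)=e^{ith}\,\tilde b(\theta+\Omega t,y)\,e^{-ith}+o(1)$$
uniformly in trace norm.

Approximate $\tilde b$, uniformly in trace norm, by a finite sum of terms $F(\theta,y)|\phi\rangle\langle\phi'|$. Here $F$ is smooth, and $\phi,\phi'$ are fixed and compactly supported. Put $F_t(\theta,y)=F(\theta+\Omega t,y)$. For large $t$, both $e^{ith}\phi$ and $e^{ith}\phi'$ are supported in $x<0$. Lemma 11, (14) and the invariance of $\nu$ then give
$$\Big|\varrho\big(F_t\,a^*(e^{ith}\phi)a(e^{ith}\phi')\big)-\langle\phi',f\phi\rangle\int F\,d\nu\Big|\le2\|F\|_\infty\|\phi'\|\,\|1_{x>t}f\phi\|.$$
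The right side tends to zero as $t\to\infty$. Therefore
$$\varrho(d\Gamma(b_t))\to\int\operatorname{tr}(\tilde bf)\,d\nu=\int\operatorname{tr}(b\gamma)\,d\nu .$$
With (17), this proves (18).

**Step 3: the rotor runs the desired protocol.** By (16) and (18), $\int F'(y)\,\mathcal T\,d\nu=0$ for every smooth periodic $F$. So the $y$-marginal of the signed measure $\mathcal T\nu$ is a constant multiple of Lebesgue measure.

On $\{\xi(y)>0\}$ we have $\Omega=\Omega_*\neq0$. There, invariance forces $\nu$ to be uniform in $\theta$. On this set the marginal of $\mathcal T\nu$ is therefore $\bar{\mathcal T}(\xi(y),\lambda)$ times the marginal of $\nu$. It vanishes on the arc where $\xi=\xi_*$, so the constant is zero.

Lemma 10(i) now gives $\nu(\{\xi=0\})=0$, and Lemma 10(ii) gives $\nu(\{0<\xi<\xi_*\})=0$. Thus $\nu$ is concentrated on $\{\xi=\xi_*\}$ and is uniform in $\theta$.

**Step 4: the currents.** The current observable of the device is
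$$-\delta_qV_M=\operatorname{Re}\operatorname{Op}\,d\Gamma(i[v,q]).$$
By (18), its time average converges to $\int\operatorname{tr}(i[v,q]\gamma)\,d\nu$. By Step 3, these limits are the components of $\bar z(\xi_*,\lambda)=z_*$. This proves (15) and Theorem 3. ∎
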